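\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}

\title{Constant Amortized Time Enumeration of Hereditary Families
 by Window Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Enumeration in constant time per solution has so far been attained one problem
at a time, by designing a recursion that satisfies a condition such as Uno's
push-out condition. In this paper we give a condition on the problem instead.
Suppose that the solutions are closed under taking subsets, and that the
subproblem on any $r$ undecided elements has an efficiently computable
description of size polynomial in $r$. Then the $N$ solutions of an input of
size $M$ can be enumerated deterministically in $O(N)+2^{M^{o(1)}}$ time and
$2^{M^{o(1)}}$ space. This is $O(1)$ time per solution as soon as one solution
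has $M^{\varepsilon}$ elements. It applies to the planar subgraphs and the
subgraphs of girth at least $g$ of every graph, and to the independent sets of
every $n$-vertex graph with independence number at least $n^{\varepsilon}$. A
Las Vegas variant attains the same bounds for the hitting sets of arbitrary
hypergraphs, and enumerates the dominating sets of every graph in $O(1)$
expected amortized time and polynomial space. The proofs rest on a
decomposition of an arbitrary hereditary family into few cells, each with few
undecided elements. Under the Zero-Clique hypothesis the additive term cannot
be made polynomial, even for independent sets in graphs.
\end{abstract}

\section{Introduction}

An enumeration algorithm that outputs each solution by its difference from the
previous one can hope to spend constant time per solution. Which problems admit
such an algorithm? For polynomial time per solution there are general answers,
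such as reverse search~\cite{AF} and the traversal of 0/1-polytopes~\cite{FHMMM}.
With them we check a property of the problem, and an algorithm follows. For
constant time, we have had to invent a new algorithm for each problem.

The main tool for analyzing these algorithms is the push-out amortization of
Uno~\cite{Uno}. It bounds the amortized time by the time of a leaf iteration,
provided, roughly, that the children of every iteration together take a
constant factor more time than their parent. Uno applied it to elimination
orderings, matchings, connected induced subgraphs and spanning trees, and asked
for algorithms for further problems and for other sufficient conditions.
Constant amortized time has since been attained for connected bipartite
subgraphs~\cite{WU}, Eulerian trails~\cite{KW} and directed spanning
trees~\cite{GK}, among others, each time by an argument specific to the problem.

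Even for families closed under subsets or supersets, the known bounds often
depend on the sparsity of the input. Kurita, Wasa, Arimura and Uno enumerate
independent sets in $O(q)$ time each, where $q$ is the clique
number~\cite{KWAU-is}. They enumerate dominating sets in $O(k)$ time each in
$k$-degenerate graphs, and in $O(1)$ time each if the girth is at least
nine~\cite{KWAU-ds}. Subgraphs of girth at least $g$ of an $n$-vertex graph are
enumerated in $O(n)$ time each~\cite{KWCAU}. The obstacle to push-out
amortization in dense inputs is that an iteration near the leaves may still
have very many candidate elements, so that it is not cheap.

In this paper, we show that for hereditary families this obstacle can be
removed in general. Let $N$ be the number of solutions and $M$ the input size.
We call a problem \emph{sketchable} if, after all but $r$ elements have been
decided, the remaining subproblem can be summarized in $(r+\log M)^{O(1)}$
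bits. Our results are as follows.

\begin{itemize}
\item Every sketchable hereditary problem can be solved deterministically in
time
\[ O(N)+2^{2^{O(\sqrt{\log M\log\log M})}} . \]
This is $O(N)$ whenever some solution has $M^{\varepsilon}$ elements, for any
fixed $\varepsilon>0$ (Theorem~\ref{main} and Corollary~\ref{cor}).
\item Hence planar subgraphs and subgraphs of girth at least $g$ take $O(1)$
amortized time in every graph. So do independent sets, induced forests and
induced bipartite subgraphs in every graph with independence number at least
$n^{\varepsilon}$, whatever its clique number or degeneracy.
\item The hitting sets of any hypergraph can be enumerated in expected time
$O(N)+2^{M^{o(1)}}$. The dominating sets of any graph, and the feedback arc sets
of any digraph, take $O(1)$ expected amortized time and polynomial space
(Theorems~\ref{space} and~\ref{hyper}, Corollary~\ref{dom}).
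\item Under the Zero-Clique hypothesis, the independent sets of general graphs
cannot be enumerated in time $n^{O(1)}+Nn^{o(1)}$. Thus a superpolynomial
additive term is necessary (Theorem~\ref{lower}).
\end{itemize}

These results concern the asymptotic complexity only. Unlike the algorithms
cited above, ours have very large constants, and the general one uses
$2^{M^{o(1)}}$ space. We bound the total time, not the delay.

Our method rebuilds the bottom of the recursion. We prove that every hereditary
family, apart from its small members, splits into cells such that only
$M^{o(1)}$ elements vary inside a cell, while an average cell contains
superpolynomially many members. We can therefore afford any polynomial time per
cell. A cell has a short description, so the same cells occur again and again,
and their contents can be read from a table.

Several ingredients are classical. Tabulating small subproblems is the Four
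Russians method~\cite{ADKF}, and our sketches generalize the compressed
certificates of dynamic graph algorithms~\cite{EGIS,GIS}. The decomposition is
in the spirit of graph containers~\cite{KlW}, although it uses no information on
the forbidden sets. Its proof looks for a scale at which an entropy-like
quantity stops growing, as in correlation rounding~\cite{RT}. We remove
randomness by iterative compression~\cite{RSV} and conditional expectations.

After the preliminaries in Section~\ref{sec:prlm}, we prove the decomposition
in Section~\ref{sec:win} and the main theorem in Section~\ref{sec:main}.
Sections~\ref{sec:sub} and~\ref{sec:hit} contain the applications,
Section~\ref{sec:low} the lower bounds, and Section~\ref{sec:cncl} some open
problems.

\section{Preliminaries}\label{sec:prlm}

A nonempty family $\F$ of subsets of a ground set $V$ is \emph{hereditary} if it
contains all subsets of its members. We call the members \emph{solutions}. We
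write $n=|V|$ and $N=|\F|$, and $\alpha$ for the maximum size of a solution, so
that $N\ge 2^{\alpha}$. For $C\in\F$ and $R\subseteq V\setminus C$, let
\[ \F[R\mid C]=\{S\subseteq R : C\cup S\in\F\},\qquad
   \F[R]=\F[R\mid\emptyset]. \]

Let $M$ be the least power of two that exceeds the input size, $n$, and a
sufficiently large constant. Let $\ell=\log M$, where $\log$ is to base two. The
set $V$ has at most $M^x$ subsets of size at most $x$. We always assume that
membership in $\F$ can be tested in $M^{O(1)}$ time.

A linear order on $V$ defines the \emph{backtracking tree} of $\F$. Its root is
$\emptyset$, and the parent of a nonempty solution is obtained by deleting its
last element. \emph{Plain backtracking} traverses this tree, or the subtree of
a given node, in $M^{O(1)}$ time per node and $M^{O(1)}$ space.

A \emph{sketch} assigns a string $\sigma(C,R)$ to every $C\in\F$ and
$R\subseteq V\setminus C$ so that
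\[ \sigma(C,R)=\sigma(C',R)\quad\Longrightarrow\quad
   \F[R\mid C]=\F[R\mid C'] . \]
A problem whose solutions form a hereditary family is \emph{sketchable} if it
has a sketch of $(|R|+\ell)^{O(1)}$ bits that is computable in $M^{O(1)}$ time.
For the independent sets of a graph, for example, it suffices to record which
vertices of $R$ have a neighbor in $C$.

As in~\cite{Uno}, solutions are output by differences. The output is a sequence
of instructions ``insert $v$'', ``delete $v$'' and ``report the current set'',
and our time bounds include writing it. We use a RAM whose words can hold a
memory address. Words of more than $O(\ell)$ bits occur only when the space is
superpolynomial, and they are used only as pointers. Our randomized algorithms
are always correct.

\begin{lemma}\label{sample}
Let $U$ contain each element of $V$ independently with probability $p$, and let
$d=p\alpha$.
\begin{enumerate}
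\item[(a)] For a positive integer $t\ge 6d$, the expected number of $X\in\F$
with $|X\cap U|\ge t$ is at most $2^{-t}N$.
\item[(b)] The expected number of $X\in\F$ with $|X\cap U|\le d/(4\ell)$ is at
most $2e^{-d/(16\ell)}N$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), each $X$ is counted with probability at most
$\binom{\alpha}{t}p^t\le(ed/t)^t\le 2^{-t}$. In (b), the number of solutions of
size less than $\alpha/(2\ell)$ is at most
$2^{\alpha/2}\le 2^{-\alpha/2}N\le e^{-d/(16\ell)}N$. For any other solution $X$,
the mean $\mu$ of $|X\cap U|$ is at least $d/(2\ell)$. By the Chernoff bound,
$|X\cap U|\le\mu/2$ has probability at most $e^{-\mu/8}$.
\qed
\end{proof}

\section{Window Decomposition}\label{sec:win}

We fix the following parameters, which depend only on $M$:
\begin{gather*}
 a=\lceil\sqrt{\ell\log\ell}\,\rceil,\qquad \eta=a/\ell,\qquad j_0=\ell^{10},
 \qquad j_1=2j_0(4\ell)^{\lceil 2/\eta\rceil},\\
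 B=4\ell j_1^2 2^a,\qquad r=j_1B .
\end{gather*}
We have $1/\ell\le\eta\le 1/2$ and $\log j_1=O(a)$. Hence
$r=2^{O(\sqrt{\ell\log\ell})}$, and $\ell^{10}\le r\le M$.

A \emph{cell} is a triple $(Y,R,\varphi)$. It consists of a set $Y$, the
\emph{base}; a set $R$ of at most $r$ elements outside $Y$, the \emph{window};
and a Boolean circuit $\varphi$ of size $r^{O(1)}$ with one input for each
element of $R$. The cell \emph{contains} the sets $Y\cup S$ such that
$S\subseteq R$ and $\varphi$ accepts $S$. In the next theorem, a cell may also
contain sets outside $\G$.

\begin{theorem}\label{window}
Let $\G$ be a hereditary family on a set $W$, $|W|<M$, with a membership test
running in $M^{O(1)}$ time. In $M^{O(1)}|\G|$ time and $M^{O(1)}$ space, we can
generate at most
\[ M^3 2^{-\ell^5}|\G|+|\{X\in\G:|X|<r\}| \]
cells, with bases in $\G$, such that every member of $\G$ is contained in
exactly one of them.
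\end{theorem}

The idea is to describe the last $j$ elements of a member approximately. We
sort the candidates by how often they occur, cut the list into blocks, and name
only the block of each element. This saves an $\eta$ fraction of the description
length. It also loses something, since it ignores the correlations among the
$j$ elements. We show that the loss cannot cancel the saving for every $j$.

\begin{proof}
We first construct the cells for an arbitrary order on $W$, and choose the order
at the end.

\medskip\noindent{\bf\em Patterns.}
For $Y\in\G$, a \emph{$j$-extension} of $Y$ is a set $S$ of $j$ elements, all
coming after the elements of $Y$, such that $Y\cup S\in\G$. Let $g_j(Y)$ be the
number of $j$-extensions, and $g_j(Y,v)$ the number of those containing $v$.

Suppose that $j_0\le j\le j_1$ and $g_j(Y)>0$. Sort $W\setminus Y$ by
non-increasing $g_j(Y,v)$, breaking ties by a fixed rule. Cut the list into
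blocks $0,1,2,\ldots$ of $B$ elements each, where the last block may be shorter.
A \emph{pattern} at $(Y,j)$ is a sequence of $j$ block numbers. The pattern of a
$j$-element subset of $W\setminus Y$ lists the block numbers of its elements,
in the order of $W$. Block $0$ has cost $1$, block $b\ge1$ has cost
$2\ell j_1b$, and the cost of a pattern is the product of the costs of its
entries. A pattern is \emph{cheap} if its cost is at most
\[ h_j(Y)=2^{-\ell^5}\max\{g_j(Y),2^j\}. \]

The reciprocals of the block costs sum to at most
$1+(1+\ln M)/(2\ell j_1)\le 1+1/j_1$. So the reciprocals of the pattern costs
sum to at most $(1+1/j_1)^j\le e$, and there are at most $e\,h_j(Y)$ cheap
patterns at $(Y,j)$. The subtree of $Y$ in the backtracking tree has at least
$g_j(Y)$ nodes. It also has at least $2^j$ nodes, since $\G$ is hereditary and
$Y$ has a $j$-extension. The sizes of all subtrees sum to at most $M|\G|$.
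Therefore the number of triples $(Y,j,\pi)$ such that $\pi$ is cheap at $(Y,j)$
is at most
\begin{equation}\label{triples}
 e\,j_1M\,2^{-\ell^5}|\G| .
\end{equation}

\medskip\noindent{\bf\em Cells.}
For $X\in\G$, let $x_1,x_2,\ldots$ be its elements from last to first, and let
$Y_j=X\setminus\{x_1,\ldots,x_j\}$. We say that $X$ is \emph{cheap at scale $j$}
if $j_0\le j\le\min\{j_1,|X|\}$ and the pattern of $X\setminus Y_j$ at $(Y_j,j)$
is cheap. We assign $X$ to the largest such scale, as follows.

For each triple $(Y,j,\pi)$ counted in (\ref{triples}), we make a cell with base
$Y$. Its window is the union of the blocks named in $\pi$, and has at most
$jB\le r$ elements. Its circuit accepts $S$ if
\begin{itemize}
\item $S$ has $j$ elements, all after those of $Y$, and has pattern $\pi$ at
$(Y,j)$, and
\item for every $j'$ with $j<j'\le\min\{j_1,|Y|+j\}$, the pattern of
$(Y\setminus Y')\cup S$ at $(Y',j')$ is not cheap, where $Y'$ is $Y$ without its
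last $j'-j$ elements.
\end{itemize}
The sets $Y'$ do not depend on $S$, and $g_{j'}(Y')>0$. So the block numbers and
thresholds can be built into the circuit. All numbers have $O(j_1\ell)$ bits,
and the circuit has size $r^{O(1)}$. Every $X\in\G$ that is cheap at no scale
gets its own cell, with base $X$ and an empty window. Now each member of $\G$ is
in exactly one cell.

The numbers $g_j(Y)$ and $g_j(Y,v)$ are found by traversing the subtree of $Y$.
We compute them on entering $Y$ and keep them on a stack while we are below $Y$.
The cheap patterns are found by backtracking. This has no dead ends, since a
prefix can be completed by zeros at no cost. So the cells are generated in
$M^{O(1)}|\G|$ time and $M^{O(1)}$ space.

\medskip\noindent{\bf\em Existence of a cheap scale.}
Fix $X\in\G$ with $|X|\ge j_1$. For $1\le i\le j_1$ and $v\in X\setminus Y_i$, let
\[ q_i(v)=\min\Bigl\{\ell,\Bigl\lfloor\log\frac{g_i(Y_i)}{g_i(Y_i,v)}
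   \Bigr\rfloor\Bigr\},\quad
   Q_i=\frac1i\sum_{v\in X\setminus Y_i}q_i(v),\quad
   \xi_i=Q_i-q_i(x_i). \]
Note that $0\le q_i(v)\le\ell$. We call $X$ \emph{balanced} if
$\sum_{i\le j}\xi_i\le\eta j/4$ for all $j$ with $j_0\le j\le j_1$.

\medskip\noindent{\bf\em Claim:} a balanced $X$ is cheap at some scale.
\medskip

Let $j_0\le j\le j_1$. Suppose that $v\in X\setminus Y_j$ lies in block $b\ge1$
at $(Y_j,j)$. At least $bB$ elements precede $v$ in the sorted list, and
$\sum_u g_j(Y_j,u)=j\,g_j(Y_j)$. Hence
\[ bB\le\min\{M,\ j\,g_j(Y_j)/g_j(Y_j,v)\}\le 2j_12^{q_j(v)}. \]
So the cost of block $b$ is at most $2^{q_j(v)-a}\le 2^{(1-\eta)q_j(v)}$. The
last bound also holds for elements of block $0$. Thus the pattern of
$X\setminus Y_j$ costs at most $2^{(1-\eta)jQ_j}$.

Let $H_j=\max\{\log g_j(Y_j),j\}$, and assume that $X$ is cheap at no scale.
Since $\ell^5\le\eta j/4$, we get
\begin{equation}\label{notcheap}
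 (1-\eta)\,jQ_j>H_j-\ell^5\ge(1-\eta/4)H_j .
\end{equation}
Adding $x_i$ to an $(i-1)$-extension of $Y_{i-1}$ gives an $i$-extension of
$Y_i$. Hence $g_{i-1}(Y_{i-1})\le g_i(Y_i,x_i)$, where $g_0(Y_0)=1$. By
telescoping, $\sum_{i\le j}q_i(x_i)\le\log g_j(Y_j)$. Put
$\mu_j=\frac1j\sum_{i\le j}Q_i$. As $X$ is balanced,
\begin{equation}\label{bal}
 j\max\{\mu_j,1\}\le(1+\eta/4)H_j .
\end{equation}
We have $\frac{1-\eta/4}{(1+\eta/4)(1-\eta)}\ge\frac{1-\eta/2}{1-\eta}\ge1+\eta/2$.
So (\ref{notcheap}) and (\ref{bal}) give
\[ Q_j>(1+\eta/2)\max\{\mu_j,1\}\qquad\mbox{for } j_0\le j\le j_1 . \]
First, this implies $\mu_{2j_0}\ge1/2$. Second, it implies
$(j-1)\mu_{j-1}=j\mu_j-Q_j\le(j-1-\eta/2)\mu_j$, and therefore
$\mu_j\ge e^{\eta/(2(j-1))}\mu_{j-1}$. Multiplying over $2j_0<j\le j_1$, we obtain
\[ \mu_{j_1}\ge\frac12\Bigl(\frac{j_1}{2j_0}\Bigr)^{\eta/2}\ge2\ell . \]
This is impossible, since $Q_i\le\ell$ for every $i$. The claim follows.

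\medskip\noindent{\bf\em Choice of the order.}
We choose the order greedily from the front. Let $P$ be the initial segment
chosen so far. The function $q_i$ depends only on $Y_i$ and on the \emph{set} of
elements that come after $Y_i$. Hence $P$ determines $q_i$ and $Q_i$ when
$i\ge|X\setminus P|$, and it determines $\xi_i$ when $i>|X\setminus P|$. Let
$\lambda=\eta/(8\ell^2)$, so that $|\lambda\xi_i|\le1/2$, and define
\[ \Phi(P)=\sum_{X\in\G,\ |X|\ge j_1}\ \ \sum_{j=j_0}^{j_1}\ \
   \prod_{|X\setminus P|<i\le j}\bigl(1+\lambda\xi_i(X)\bigr). \]
Initially $\Phi\le j_1|\G|$. Consider the term of $(X,j)$, let $i=|X\setminus P|$,
and append an element $u\in W\setminus P$ to $P$. If $u\notin X$ or $i>j$, the
term does not change. Otherwise $u=x_i$, and the term is multiplied by
$1+\lambda(Q_i-q_i(u))$. The average of this factor over $u\in X\setminus P$ is
$1$. So the average of the new value of $\Phi$ over all $u$ is $\Phi(P)$, and we
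can choose $u$ so that $\Phi$ does not increase. To evaluate $\Phi(P)$, we
complete $P$ arbitrarily and traverse the tree as above. The terms are rationals
with a common denominator of $M^{O(1)}$ bits. Thus we find an order with
$\Phi\le j_1|\G|$ in $M^{O(1)}|\G|$ time and $M^{O(1)}$ space.

Suppose that, in this order, $X$ violates the balance condition at $j$. Since
$\ln(1+z)\ge z-z^2$ for $|z|\le1/2$, the term of $(X,j)$ is at least
\[ \exp\bigl(\lambda\eta j/4-\lambda^2\ell^2j\bigr)
   =\exp\bigl(\eta^2j/(64\ell^2)\bigr)\ge\exp(\ell^6/64)\ge2^{\ell^5}. \]
Hence at most $j_12^{-\ell^5}|\G|$ members of size at least $j_1$ are not
balanced. Together with the claim, (\ref{triples}) and $j_1\le r\le M$, this
gives the bound on the number of cells.
\qed
\end{proof}

\section{Enumeration of Hereditary Families}\label{sec:main}

Suppose that $\F$ has a sketch that, for $|R|\le r$, has at most $L$ bits and is
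computable in $M^{O(1)}$ time. We write $\Gamma$ for any quantity of the form
$2^{O(L)+r^{O(1)}}$. Note that $\Gamma$ absorbs factors $M^{O(1)}$.

Two difficulties remain. First, computing the cells of $\F$ is as slow as plain
backtracking. We therefore set aside a part $V_0$ of the ground set which almost
every solution meets, but only in a few elements. We decompose the few solutions
that avoid $V_0$, and try all small subsets of $V_0$ for each cell. Second, the
solutions in a cell may differ from each other in many elements. We therefore
link the solutions of many cells into their backtracking tree before we output
them.

Let $t=6\ell^3$, $J=96\ell r$ and $\delta=2^{-\ell^2/16}$. Note that $\delta$ is
smaller than any inverse polynomial in $M$. A \emph{plan} is a partition of $V$
into $V_0,V_1,V_2$. A set $X$ \emph{overflows} if $|X\cap V_0|\ge t$ or
$|X\cap V_1|\ge J$. The \emph{load} of the plan is
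\begin{align*}
 \Lambda={}&|\{X\in\F:X\cap V_0=\emptyset\}|+|\{X\in\F:X\mbox{ overflows}\}|\\
 &+M^t\,|\{X\in\F:|X\cap V_1|<r\}| .
\end{align*}

Let $\T$ be the backtracking tree, in a fixed order, of all sets
$S\subseteq V_0\cup V_1$ with $|S\cap V_0|\le t$ and $|S\cap V_1|\le J$. We store
$\T$ explicitly. Each node records its last element, its parent, whether it
overflows, and a list of \emph{active} children, which is initially empty. For
$C\in\F[V_2]$, let $\G_C=\{Y\in\F[V_1\mid C]:|Y|\le J\}$. The algorithm is as
follows.

\begin{tabbing}
{\bf Algorithm} EnumWindow ($\F,V_0,V_1,V_2$)\\
10: \=\quad\=\quad\=\quad\=\kill
1: \>build $\T$ and an empty table\\
2: \>{\bf for} each $C\in\F[V_2]$, found by plain backtracking, {\bf do}\\
3: \>\>{\bf for} each cell $(Y,R,\varphi)$ of $\G_C$ from Theorem~\ref{window}, and\\
   \>\>each $Z\subseteq V_0$ with $|Z|\le t$ and $C\cup Y\cup Z\in\F$, {\bf do}\\
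4: \>\>\>$K:=(Y,R,\varphi,Z,\sigma(C\cup Y\cup Z,R))$\\
5: \>\>\>{\bf if} $K$ is new, store under $K$ pointers to all nodes $Y\cup S\cup Z$\\
   \>\>\>\>of $\T$ such that $S\in\F[R\mid C\cup Y\cup Z]$ and $\varphi$ accepts $S$\\
6: \>\>\>make each node stored under $K$ an active child of its parent, if any\\
7: \>\>search $\T$ depth first along active children; at a node $S$,\\
   \>\>\>{\bf if} $S$ does not overflow, {\bf output} $C\cup S$ and go on to its children\\
   \>\>\>{\bf else output} $C\cup S'$ for all $S'$ in the subtree of $S$ in\\
   \>\>\>\>$\F[V_0\cup V_1\mid C]$, by plain backtracking\\
8: \>\>empty the lists of active children
\end{tabbing}

To find a good plan we also need to count. Given a coloring of $V$ with four
colors, the \emph{histogram} of $\F$ tells, for each $(n_1,\ldots,n_4)$, how many
solutions have exactly $n_c$ elements of color $c$ for every $c$.

\begin{lemma}\label{plan}
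Given a plan of load $\Lambda$, EnumWindow enumerates $\F$ in
$O(N)+M^{O(1)}(\Lambda+\delta N)+\Gamma$ time. Any histogram of $\F$ can be
computed in $M^{O(1)}(\Lambda+\delta N)+\Gamma$ time. Both use $\Gamma$ space.
\end{lemma}

\begin{proof}
By the definition of a sketch, the list in step 5 depends only on $K$. So a
stored list is correct whenever its key occurs again. Fix $C$, and let $\T_C$
consist of the nodes $S$ of $\T$ with $C\cup S\in\F$. Only nodes of $\T_C$ occur
in step 6. If $S\in\T_C$, then $S\cap V_1$ is a member of $\G_C$, and lies in
exactly one cell $(Y,R,\varphi)$. The set $Z=S\cap V_0$ passes the test in step
3, since $C\cup Y\cup Z\subseteq C\cup S$. Hence each node of $\T_C$ occurs
exactly once in step 6. As $\T_C$ is hereditary, the active lists form its
backtracking tree. If $S$ does not overflow, all its children in
$\F[V_0\cup V_1\mid C]$ belong to $\T_C$. Thus step 7 outputs every solution $X$
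with $X\cap V_2=C$ exactly once.

We now bound the time. The tree $\T$ has at most $M^{t+J}$ nodes. Since
$|Y|\le J$, a key has $O(L)+r^{O(1)}$ bits. Each new key costs $2^rM^{O(1)}$ time.
So step 1 and the filling of the table take $\Gamma$ time and space. We keep the
table as a binary trie, and a look-up takes $M^{O(1)}$ time.

Step 2 and the generation of the cells take $M^{O(1)}\sum_C|\G_C|$ time. This
sum counts only solutions that avoid $V_0$, so it is at most $\Lambda$. By
Theorem~\ref{window} and $M^t=2^{6\ell^4}$, the number of pairs of a cell and a
set $Z$ tried in step 3, over all $C$, is at most
\[ M^t\bigl(M^32^{-\ell^5}N+|\{X\in\F:|X\cap V_1|<r\}|\bigr)\le\delta N+\Lambda. \]
Each pair costs $M^{O(1)}$ time, apart from filling and reading its list. Plain
backtracking in step 7 visits only overflowing solutions, and takes
$M^{O(1)}\Lambda$ time.

The remaining work is $O(1)$ per node of $\T_C$. Indeed, step 6 makes one list
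insertion per node, a move in step 7 inserts or deletes one element of the
current set, and step 8 is one more traversal of $\T_C$. Finally,
$\sum_C|\T_C|\le N$.

To compute a histogram, we store two other items under each key. One is the
histogram of the non-overflowing nodes in its list. The other is the sublist of
overflowing nodes whose parent does not overflow. In place of steps 6 to 8, we
add the stored histogram, shifted by the color counts of $C$, to the total, and
count the subtrees of the nodes in the sublist by plain backtracking. Every
solution is counted once, and no time is spent on individual non-overflowing
solutions.
\qed
\end{proof}

\begin{theorem}\label{main}
Suppose that a hereditary family $\F$ has a sketch that, for $|R|\le r$, has at
most $L$ bits and is computable in $M^{O(1)}$ time. Then $\F$ can be enumerated
deterministically in $O(N)+\Gamma$ time and $\Gamma$ space, where
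$\Gamma=2^{O(L)+r^{O(1)}}$. Moreover, $N$ can be computed in
$N/M^{\Omega(\log M)}+\Gamma$ time.
\end{theorem}

\begin{proof}
Suppose first that $\alpha\ge J$. Put each element independently into $V_0$ with
probability $\ell^3/\alpha$, into $V_1$ with probability $16\ell r/\alpha$, and
otherwise into $V_2$. By Lemma~\ref{sample}, applied to $V_0$ and to $V_1$, the
expected load is at most
\[ \bigl(2e^{-\ell^2/16}+2^{-t}+2^{-J}+2M^te^{-r}\bigr)N\le\delta N . \]
Suppose that some elements have already been placed. The conditional expectation
of the load is then computable in $M^{O(1)}$ time from one histogram, whose
colors are $V_0$, $V_1$, $V_2$ and ``not yet placed''. A histogram also reveals
$\alpha$. So, by the method of conditional expectations, $O(n)$ histograms
suffice either to see that $\alpha<J$ or to find a plan of load at most
$\delta N$.

We obtain the histograms by induction. Let $V=\{v_1,\ldots,v_n\}$ and
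$\F_i=\F[\{v_1,\ldots,v_i\}]$, and let $\alpha_i$ be the maximum size of a member
of $\F_i$. The sketch of $\F$ is also a sketch of $\F_i$. After stage $i$, we
either know that $\alpha_i<J$, or have a plan for $\F_i$ of load at most
$\delta|\F_i|$. This is trivial for $i=0$.

Consider stage $i\ge1$. If $\alpha_{i-1}<J$, then $|\F_i|\le M^J$, and plain
backtracking gives any histogram of $\F_i$ in $\Gamma$ time. Otherwise, we take
the plan for $\F_{i-1}$ and add $v_i$ to $V_2$. The map
$X\mapsto X\setminus\{v_i\}$ from $\F_i$ to $\F_{i-1}$ is at most two-to-one, and
it preserves $X\cap V_0$ and $X\cap V_1$. So this plan has load at most
$2\delta N$ for $\F_i$, and Lemma~\ref{plan} gives any histogram of $\F_i$ in
$M^{O(1)}\delta N+\Gamma$ time. In both cases, the first paragraph applied to
$\F_i$ completes the stage.

All stages together take $M^{O(1)}\delta N+\Gamma$ time, and the last one
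reveals $N$. If $\alpha<J$, we enumerate $\F$ by plain backtracking in $\Gamma$
time. Otherwise we run EnumWindow with the last plan. Since
$M^{O(1)}\delta=M^{-\Omega(\log M)}$, the bounds follow.
\qed
\end{proof}

For a sketchable problem we have $L=r^{O(1)}$. Since $N\ge2^{\alpha}$, we obtain
the following.

\begin{corollary}\label{cor}
For every sketchable problem there is a function
$s(M)=2^{O(\sqrt{\log M\log\log M})}$ such that the solutions can be enumerated
deterministically in $O(N+2^{s(M)})$ time and $O(2^{s(M)})$ space. The amortized
time is $O(1)$ if $\alpha\ge s(M)$, and in particular if
$\alpha=\Omega(M^{\varepsilon})$ for a fixed $\varepsilon>0$. \qed
\end{corollary}

\section{Enumeration of Subgraphs}\label{sec:sub}

To apply Corollary~\ref{cor}, we need a sketch and the existence of one large
solution. When the solutions are edge sets, we assume that the input graph is
simple and has $m$ edges and no isolated vertex. It then has at least
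$\sqrt{2m}$ vertices, and so it has a forest with at least $\sqrt{m/2}$ edges.

\medskip\noindent{\bf Example (a): forbidden sets of bounded size.}
Let the solutions be the \emph{independent sets} of a hypergraph, that is, the
vertex sets containing no edge. Suppose that all edges have at most $w$
vertices. The sketch records, for each subset of $R$ of size at most $w$,
whether it equals $E\setminus C$ for some edge $E$. It has at most $(|R|+1)^w$
bits, so the problem is sketchable for constant $w$.

In particular, the independent sets of any $n$-vertex graph with
$\alpha\ge n^{\varepsilon}$ are enumerated in $O(1)$ amortized time. By Ramsey's
theorem, this includes the graphs of bounded clique number treated
in~\cite{KWAU-is}. The example also covers cliques, induced matchings, and all
properties defined by finitely many forbidden subgraphs (for edge sets) or
induced subgraphs (for vertex sets), whenever a solution of size
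$n^{\varepsilon}$ exists.

\medskip\noindent{\bf Example (b): subgraphs of girth at least $g$.}
Here $g$ is part of the input. The sketch lists the distances in $C$ between all
endpoints of edges of $R$. For $S\subseteq R$, the set $C\cup S$ has a cycle
shorter than $g$ if and only if the endpoints of some edge $f\in S$ are at
distance less than $g-1$ in $(C\cup S)\setminus\{f\}$. These distances are
determined by $S$ and the sketch. All forests are solutions, so the amortized
time is $O(1)$ in every graph.

\medskip\noindent{\bf Example (c): planar subgraphs.}
We use compressed certificates for planarity~\cite{EGIS,GIS}. Given a planar
graph $H$ and a set $T$ of its vertices, one can compute in polynomial time a
graph $H'$ on $O(|T|)$ vertices, including $T$, with the following property: for
every set $S$ of new edges between vertices of $T$, $H+S$ is planar if and only
if $H'+S$ is planar. The sketch is the certificate for $C$ and the endpoints of
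$R$. All forests are solutions, so the amortized time is $O(1)$ in every graph.

\medskip\noindent{\bf Example (d): induced bipartite subgraphs and forests.}
For bipartiteness, record for all $u,v\in R$, possibly equal, the parities of
the walks from $u$ to $v$ with all inner vertices in $C$. An odd closed walk in
$G[C\cup S]$ must visit $S$, and it splits into such walks. So this is a sketch.

For forests, record for each $u\in R$ whether it has two neighbors in one
component of $G[C]$. For each pair in $R$, record the names of the components
adjacent to both, stopping after two. If $S$ contains a vertex of the first kind
or a pair with two names, then $G[C\cup S]$ has a cycle. Otherwise, the sketch
lists every component adjacent to at least two vertices of $S$, together with
its neighbors in $S$. With $G[S]$, this determines whether there is a cycle.

Independent sets are solutions of both problems. So both take $O(1)$ amortized
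time in graphs with independence number at least $n^{\varepsilon}$.

\medskip\noindent{\bf Example (e): acyclic arc sets.}
The sketch is the reachability relation of $C$ on the endpoints of $R$. A
loopless digraph with $m$ arcs has an acyclic set of at least $m/2$ arcs. So the
acyclic arc sets and their complements, the feedback arc sets, take $O(1)$
amortized time.

\medskip\noindent{\bf Example (f): common independent sets of matroids.}
Consider a fixed number of matroids represented over a fixed finite field. For
each of them, contract $C$, restrict to $R$, and record a representation with at
most $|R|$ rows. This is a sketch of $O(|R|^2)$ bits.

\medskip
When $\alpha$ is nearly linear, the space can be made polynomial. We call a
sketchable problem \emph{compressible} if $\F[R\mid C]$ can be converted in
polynomial time, with its elements renamed, into an instance of the same problem
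of size $(|R|+\ell)^{O(1)}$. The sketches above show that Examples (a) and (f)
are compressible. So are (c) and (e), if we allow an instance to have fixed
edges that are added to every subgraph.

\begin{theorem}\label{space}
Fix a compressible problem and a constant $c$. On inputs of size $n^{O(1)}$ with
$\alpha\ge n/(\log n)^c$, the solutions can be enumerated in $O(N)$ expected time
and polynomial space.
\end{theorem}

\begin{proof}
We may assume that $n$ is large. Sample $U\subseteq V$ with probability
$p=\ell^{c+3}/n$ per element, and repeat until $|U|\le4pn$. By Markov's
inequality, a trial succeeds with probability at least $1/2$, so the repetition
at most doubles the expectations in Lemma~\ref{sample}. As $p\alpha\ge\ell^3$,
the expected size of $\F[V\setminus U]$ is at most $4e^{-\ell^2/16}N$.

We enumerate the sets $C\in\F[V\setminus U]$ by plain backtracking. For each of
them, we convert $\F[U\mid C]$ into an instance of size $\ell^{O(1)}$, and solve
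it by Corollary~\ref{cor}. For an input of this size, the additive term and the
space are $2^{\ell^{o(1)}}=O(M)$. The expected total time is
$O(N)+M^{O(1)}e^{-\ell^2/16}N=O(N)$.
\qed
\end{proof}

In particular, Theorem~\ref{space} applies to the feedback arc sets of every
digraph, and to the $H$-free subgraphs of every graph for a fixed non-bipartite
graph $H$, since half of the edges form a bipartite subgraph.

\section{Enumeration of Hitting Sets and Dominating Sets}\label{sec:hit}

The hitting sets of a hypergraph are the complements of its independent sets. So
let $\F$ be the family of independent sets of a hypergraph with $m<M$ nonempty
edges of arbitrary sizes. The sketch of Example (a) is now too long. We show
that large edges can be ignored for almost all solutions.

The algorithm has parameters $p\le1$ and $w\le\ell^2$ that satisfy
\begin{equation}\label{pw}
 (2\ell^2p)^w\le M^{-2}.
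\end{equation}
Given $U\subseteq V$, we call an edge $E$ \emph{long} if
$|E\setminus U|\ge\ell^2$, and \emph{short} otherwise.

\begin{tabbing}
{\bf Algorithm} EnumHypergraph ($p,w$)\\
1: \=\quad\=\quad\=\kill
1: \>{\bf repeat} sample $U\subseteq V$ with probability $p$ per vertex\\
   \>{\bf until} $|U|\le4pn$ and $|E\cap U|\le w$ for every short edge $E$\\
2: \>{\bf for} each $C\in\F[V\setminus U]$, found by plain backtracking, {\bf do}\\
3: \>\>{\bf if} $E\setminus U\subseteq C$ for some long edge $E$,\\
   \>\>\>{\bf output} $C\cup S$ for all $S\in\F[U\mid C]$, by plain backtracking\\
4: \>\>{\bf else output} $C\cup S$ for all independent sets $S\subseteq U$ of the\\
   \>\>\>hypergraph $\{E\cap U:E\setminus U\subseteq C\}$, by Theorem~\ref{main}
\end{tabbing}

\begin{theorem}\label{hyper}
The independent sets, and the hitting sets, of any hypergraph can be enumerated
in $O(N)+2^{M^{o(1)}}$ expected time and $2^{M^{o(1)}}$ space. If $m\le n^c$ and
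$\alpha\ge n/(\log n)^c$ for a constant $c$, they can be enumerated in $O(N)$
expected time and polynomial space.
\end{theorem}

\begin{proof}
The independent sets in step 4 form exactly $\F[U\mid C]$, so the algorithm is
correct. List the vertices of each edge in a fixed order. If $E$ is short and
$|E\cap U|>w$, then at least $w$ of the first $2\ell^2$ vertices of $E$ lie in
$U$. By (\ref{pw}), this has probability at most $M^{-2}$. So a trial in step 1
succeeds with probability at least $1-1/4-1/M\ge1/2$. By Lemma~\ref{sample}, the
expected number of sets $C$ in step 2 is at most
\begin{equation}\label{cores}
 4e^{-p\alpha/(16\ell)}N .
\end{equation}
At most $2^{-|D|}N$ solutions contain a given set $D$, because deleting subsets
of $D$ from them yields distinct solutions. Hence step 3 outputs at most
$m2^{-\ell^2}N$ solutions in total, and it takes $O(N)$ time. In step 4, all
edges have at most $w$ vertices, and we use the sketch of Example (a). It
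remains to bound the additive terms of the calls in step 4, together with the
$M^{O(1)}$ time spent on each $C$.

For the first statement, let $\kappa=\lceil\ell^{4/5}\rceil$, $p=2^{-\kappa}$ and
$w=\lceil4\ell/\kappa\rceil$. Then (\ref{pw}) holds, since
$2\ell^2\le2^{\kappa/2}$. The sketch has $L\le(r+1)^w=2^{o(\kappa)}$ bits, and is
computable in $M^{O(1)}$ time. So the space, and the extra time for each $C$,
are $O(2^{2^{\kappa}})$. If $\alpha\ge2^{3\kappa}$, then $p\alpha\ge2^{2\kappa}$,
and by (\ref{cores}) the expected extra time is $O(N)$. Otherwise, there are at
most $M^{2^{3\kappa}}$ sets $C$, and the extra time is
$2^{2^{O(\kappa)}}=2^{M^{o(1)}}$.

For the second statement, we have $M=n^{O(1)}$, and may assume that $n$ is
large. Let $p=\ell^{c+3}/n$. Then $2\ell^2p\le n^{-1/2}$, so (\ref{pw}) holds
with a constant $w$. After we remove repeated edges and rename the vertices, the
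hypergraph in step 4 has size $\ell^{O(1)}$. As in Theorem~\ref{space}, each call
has additive term and space $O(M)$. Since $p\alpha\ge\ell^3$, (\ref{cores}) shows
that the expected extra time is $O(N)$.
\qed
\end{proof}

\begin{corollary}\label{dom}
The $N$ dominating sets of any $n$-vertex graph can be enumerated in $O(n+N)$
expected time and polynomial space.
\end{corollary}

\begin{proof}
Isolated vertices belong to every dominating set, so we insert them once and
remove them from the graph. The dominating sets of the remaining graph are the
hitting sets of its closed neighborhoods. Both color classes of a 2-colored
spanning forest are dominating, so $\alpha$ is at least half the number of
remaining vertices. The second statement of Theorem~\ref{hyper} applies.
\qed
\end{proof}

\section{Lower Bounds}\label{sec:low}

A membership oracle alone does not suffice for Corollary~\ref{cor}, even when
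$\alpha$ is large. Split $V$ into $k$ parts of $x\ge k$ elements. Let $\F$
consist of the sets that have fewer than $k$ elements, and at most one in each
part. Then $\alpha=k-1$ and $N\le k(x+1)^{k-1}\le ekx^{k-1}$. Each of the $x^k$
sets with exactly one element in each part can be added to $\F$ on its own, and
the family stays hereditary. So a correct algorithm must query all of them. For
$k=\Theta(n^{\varepsilon})$ with $\varepsilon<1/2$, this is
$\Omega(n^{1-2\varepsilon})$ queries per solution.

We next consider the additive term. The \emph{Zero-Clique hypothesis}, also
called the Exact-$k$-Clique hypothesis, concerns complete $k$-partite graphs with
$x$ vertices per part and integer edge weights of absolute value $x^{O(k)}$. It
states that, for all $k\ge3$ and $\varepsilon>0$, no randomized algorithm decides
in $O(x^{k-\varepsilon})$ time whether some $k$-clique has total weight zero. The
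proof below uses the hashing of edge weights with which Dalirrooyfard et
al.~\cite{DMVX} proved lower bounds for listing cliques of one fixed size.

\begin{theorem}\label{lower}
Under the Zero-Clique hypothesis, there is no constant $c$ such that the $N$
independent sets of every $n$-vertex graph can be enumerated in expected time
$O(n^c)+Nn^{o(1)}$.
\end{theorem}

\begin{proof}
By complementing the graph, such an algorithm also enumerates all cliques. We
may assume that $c\ge2$. Fix an integer $k\ge c+1$, and let $K=\binom k2$. Given
a Zero-Clique instance, let $y=x^{1/(2K)}$, and choose a random prime $\rho$
between $y$ and $2y$. Consider every vector $z=(z_{ij})_{i<j}$ of residues whose
sum is $0$ modulo $\rho$. Let $G_z$ contain, for all $i<j$, the edges between
parts $i$ and $j$ whose weight is $z_{ij}$ modulo $\rho$. We enumerate the
cliques of all graphs $G_z$. We answer yes if a $k$-clique of weight zero appears
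or the total time exceeds $x^{k-1/(3K)}$, and otherwise we answer no. A clique of
weight zero lies in some $G_z$, so the answer is correct if one exists.

Suppose that none exists. There are at most $\rho^K=O(\sqrt x)$ graphs $G_z$, and
each has $O(x^{k-1})$ cliques with fewer than $k$ vertices. A $k$-clique lies in
at most one $G_z$, and only if $\rho$ divides its weight. The weight is divisible
by $O(1)$ of the $\Omega(y/\log y)$ primes. Hence the expected time for the whole
enumeration is
\[ O(x^{c+1/2})+O\bigl(x^{k-1/2}+x^k(\log y)/y\bigr)\,x^{o(1)}
   =x^{k-1/(2K)+o(1)} . \]
By Markov's inequality, we answer no with probability $1-o(1)$. This contradicts
the hypothesis.
\qed
\end{proof}

\section{Conclusion}\label{sec:cncl}

For hereditary families, constant amortized time follows from two properties of
the problem: small subproblems have short sketches, and one solution is large.
The reason is the window decomposition, which holds for every hereditary family.
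It gave constant amortized time for dominating sets, feedback arc sets, planar
subgraphs and subgraphs of large girth, with no assumption on the input graph.

Several questions remain. The additive term must be superpolynomial by
Theorem~\ref{lower}, but it might be quasi-polynomial. We do not know whether
polynomial space suffices whenever $\alpha\ge M^{\varepsilon}$, or whether the
delay can also be made constant. It would also be interesting to find a similar
decomposition for families that are not hereditary, such as the connected
subgraphs with a given property.

\end{document}
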